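# Degree-robust spline projections and sharp condition number bounds for IETI-DP and BDDC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that splines of any degree $p$ and any smoothness $C^0,\dots,C^{p-1}$ on a quasi-uniform mesh admit a projection that is bounded on both $L^2$ and $H^1$, uniformly in the mesh size $h$, the degree and the smoothness. This gives a uniform trace lifting and uniformly $L^2$-bounded commuting projections in every dimension. In two dimensions, it reduces the condition number bound for IETI-DP from $p(1+\log(p/h))^2$ to $(1+\log(p/h))^2$, which is sharp. We also prove degree-explicit bounds in three dimensions and find the exact order of the Markov inequality for splines.

## 1. Introduction

### 1.1 Known results

Let $h$ be the mesh size in the parameter domain, so that $1/h$ is the usual ratio $H/h$. Put $\Lambda=1+\log(p/h)$, using the smallest $h$ if there are several patches.

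For fixed $p$, the isogeometric BDDC and IETI-DP methods have condition number $O(\Lambda^2)$ [1, 2]. Schneckenleitner and Takacs made the dependence on the degree explicit. They proved
$$\kappa\le C\,p\,\Lambda^2$$
in two dimensions, for conforming [3] and discontinuous Galerkin (dG) couplings [4]. The recent work [5] has the same bound. In three dimensions, I know only of numerical evidence on the degree dependence [6].

The factor $p$ comes from the estimate for the discrete harmonic extension of a spline trace. For polynomials and $C^0$ finite elements, uniform liftings and interpolation theorems are known [7, 8, 9], as are polylogarithmic substructuring bounds [10]. Those arguments work element by element and do not preserve higher smoothness.

For smooth splines, degree-robust approximation estimates are known, but degree-robust inverse estimates hold only on proper subspaces [11, 12]. The standard commuting projections [13] have degree-dependent bounds.

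### 1.2 New results

Let $I=(0,1)$ have breakpoints $0=\zeta_0<\zeta_1<\dots<\zeta_{\rm last}=1$. Let $S$ consist of the piecewise polynomials of degree at most $p$ that are $C^{p-m_i}$ at each interior $\zeta_i$, where $1\le m_i\le p$. Put $S^0=S\cap H^1_0(I)$.

Fix $\gamma\ge2$. For $0<h\le1$ and an integer $1\le m\le p$, we say that $S$ has **type $(p,h,m)$** if:

* $h/\gamma\le\zeta_i-\zeta_{i-1}\le h$ and $m_i\ge m$ for all $i$;
* $m_i\le\gamma m$ outside a possibly empty set $\mathcal E$ of interior breakpoints;
* $m_i\ge p-\gamma$ on $\mathcal E$, and the points of $\mathcal E\cup\{0,1\}$ are at least $1/\gamma$ apart.

This covers $C^k$ splines for every $0\le k<p$. The set $\mathcal E$ accommodates refinement of a fixed geometry whose original knots keep their smoothness. All constants, including those in $\lesssim$ and $\eqsim$, depend only on $\gamma$ and the dimension $d$. Set
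$$L=\min(1,ph/m),\qquad \rho=L/p,\qquad \mu=p^2+\frac{pm}{h}\log\frac{eL}{h}.$$
Then $1/\rho\le\mu$ and $p/h\le\mu\le2p^2/h$.

**Theorem 1.** Let $S$ have type $(p,h,m)$.

(a) There are linear projections $\Pi$ and $\Pi^0$ of $L^2(I)$ onto $S$ and $S^0$ with
$$\|\Pi\|_{L^2\to L^2}+\|\Pi\|_{H^1\to H^1}+\|\Pi^0\|_{L^2\to L^2}+\|\Pi^0\|_{H^1_0\to H^1_0}\lesssim1 .$$

(b) $\max_{0\ne u\in S}\|u'\|_{L^2}/\|u\|_{L^2}\eqsim\mu$.

For maximal smoothness and $ph\le1$, the constant in (b) is of order $p\log(ep)/h$. The standard bound is $p^2/h$.

The operator $\Pi'f=(\Pi\int_0^xf)'$ is a uniformly $L^2$-bounded projection onto $S'=\{u':u\in S\}$, and $(\Pi f)'=\Pi'f'$. Tensor products of $\Pi$ and $\Pi'$ are therefore **uniformly $L^2$-bounded commuting projections** onto the spline de Rham complex of [13] on the cube.

**Theorem 2.** Let $Q=I^d$ with $d\ge2$, and let $V=S_1\otimes\dots\otimes S_d$, where all factors have type $(p,h,m)$. If $U\in H^1(Q)$ has the trace of an element of $V$, then some $u\in V$ with that trace satisfies $|u|_{H^1}\lesssim|U|_{H^1}$. Equivalently, the discrete harmonic extension satisfies
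$$|\mathcal H_hw|_{H^1(Q)}\eqsim|w|_{H^{1/2}(\partial Q)}.$$

**Theorem 3.** Consider conforming IETI-DP or BDDC for the Poisson problem, with multiplicity scaling, in the setting of Section 7.

(a) If $d=2$, then $\kappa\lesssim\Lambda^2$.

(b) If $d=3$, then $\kappa\lesssim\Lambda^2+\max_k\big(ph_k+m\log(ep/m)\big)^2$ in the B-spline basis. In particular, $\kappa\lesssim\Lambda^2$ for maximal smoothness when all $ph_k\lesssim\Lambda$.

(c) If $d=3$, replace the first and last univariate B-splines by the splines of least $L^2$ norm with the same two end values. Then $\kappa\lesssim\Lambda^2$ for all $p,h_k,m$.

The bound $\kappa\lesssim\Lambda^2$ also holds for the dG Algorithms A and C of [4], under the assumptions of that paper, if the two factors on each patch have a common type.

**Proposition 4.** (a) With vertex constraints, the order $\Lambda^2$ in Theorem 3(a) is attained for every type with $p\ge2$.

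(b) With unrestricted multiplicities, $\kappa\gtrsim p/\log p$ can occur on uniform meshes with $h=1/p$.

So some hypothesis on the multiplicities is needed to remove the factor $p$. We make no claim about graded meshes, locality of $\Pi$, or the dG Algorithm B of [4].

The proofs rest on one observation. The operator
$$f\mapsto \frac{xf}{p+1}+\int_x^1f$$
is accretive and preserves every spline space of degree $p$: both terms preserve smoothness, and their leading coefficients cancel. Its inverse resembles $-d/dx$ near $0$. Functions of this operator can therefore smooth a spline without leaving the spline space.

## 2. Approximation and local inverse estimates

Write $\|\cdot\|$ and $\|\cdot\|_J$ for the $L^2$ norms on $I$ and on $J$, and put $\|f\|_{1,\tau}=\|f\|+\tau\|f'\|$. Derivatives of discontinuous functions are taken piecewise. Knots are breakpoints counted with multiplicity.

If $p<2\gamma+2$, we enlarge $\gamma$ and take $\mathcal E=\emptyset$. Define
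$$\Sigma=\{0,1\}\cup\{\zeta_i:m_i>p/2\}\supset\mathcal E,\qquad \Sigma_1=\Sigma\setminus(\mathcal E\cup\{0,1\}),\qquad r=L/(8\gamma^2).$$
We use three elementary facts.

* If $\Sigma_1\neq\emptyset$, then $m>p/(2\gamma)$ and $h\le L\le2\gamma h$, so all elements have length at least $4r$.
* In every case, the points of $\Sigma$ are at least $4r$ apart.
* An interval of length at most $2r$ that avoids $\Sigma$ contains at most $p/2$ knots. Indeed, if it contains $j\ge2$ breakpoints, then $j\le4\gamma r/h$, so $j\gamma m\le p/2$.

For $a\in\Sigma$, let $I_a$ and $I_a^*$ be its neighbourhoods in $I$ of radii $r$ and $2r$. The $I_a^*$ are disjoint. Let $S_a$ and $S_\Sigma$ be the spaces obtained from $S$ by dropping all continuity conditions at $a$ and on $\Sigma$, respectively. For interior $a=\zeta_i$, the number of dropped conditions is $k_a=p+1-m_i$. Put $\rho_a=k_aL/p^2$.

**Lemma 5** (cf. [12]). There is a linear map $R:H^1\to S$ that preserves end values and satisfies $\|(Rg)'\|\le\|g'\|$ and $\|g-Rg\|\le\rho\|g'\|$.

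*Proof.* For a finite-dimensional space $X$ containing the constants, let $c(X)$ be the best constant in $\operatorname{dist}_{L^2}(f,X)\le c\|f'\|$. Let $P$ be the orthogonal projection onto $X$, and put $Rg=g(0)+\int_0^xPg'$. The identity
$$\langle g-Rg,f\rangle=\Big\langle g',(1-P)\int_x^1f\Big\rangle$$
gives $\|g-Rg\|\le c(X)\|g'\|$. In particular, passing to antiderivatives does not increase $c$.

Legendre expansion gives $c\le1/p$ for polynomials of degree $p-1$, and $c\le h/m$ for discontinuous piecewise polynomials of degree $m-1$. The space $X=S'$ contains the former and the $(p-m)$-fold antiderivatives of the latter. ∎

We will twice use the polynomial of degree $2q+1$
$$\beta_q(s)=(2q+1)\binom{2q}{q}\int_0^s t^q(1-t)^q\,dt .$$
On $[0,1]$ it satisfies
$$0\le\beta_q(s)=1-\beta_q(1-s)\le\min(1,4s)^{q+1},\qquad 0\le\beta_q'(s)\le(2q+1)\min(1,4s)^q. \tag{1}$$

**Lemma 6.** Let the interval $J$ contain the $6q\delta$-neighbourhood of $J'$. For $f\in H^q(J)$ and $g\in H^1(J)$,
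$$\|f'\|_{J'}\le2\delta^{-1}\|f-g\|_J+\|g'\|_J+(2\delta)^{q-1}\|f^{(q)}\|_J .$$

*Proof.* Define $\hat\kappa_0(\xi)=\beta_q\big(\sin^2(\delta\xi)/(\delta\xi)^2\big)$ and $\hat\kappa_1=(1-\hat\kappa_0)/(i\xi)^{q-1}$. By Paley–Wiener, both distributions $\kappa_0,\kappa_1$ are supported in $[-6q\delta,6q\delta]$. By (1), $|\xi\hat\kappa_0|\le2/\delta$ and $|\hat\kappa_1|\le(2\delta)^{q-1}$. On $J'$ we have $f'=\kappa_0'*(f-g)+\kappa_0*g'+\kappa_1*f^{(q)}$. Apply Plancherel's theorem. ∎

**Lemma 7.** For $f\in S_\Sigma$ and $a\in\Sigma$,
$$\|f'\|_{I\setminus\bigcup_b I_b}\lesssim\rho^{-1}\|f\|,\qquad \|(x-a)f'\|_{I_a}\lesssim p\|f\|_{I_a^*}. \tag{2}$$
If $a\in\Sigma_1$, $k_a\ge2$, and $f$ is $C^{k_a-1}$ at $a$, then for all $g\in H^1$,
$$\|f'\|_{I_a}\le\tfrac12\|f'\|_{I_a^*}+C\rho_a^{-1}\|f-g\|_{I_a^*}+\|g'\|_{I_a^*}. \tag{3}$$

*Proof.* By scaling and a Whitney covering, (2) follows from this claim: if $J=(-3,3)$ contains at most $p/2$ knots, then $\|f'\|_{(-1,1)}\lesssim p\|f\|_J$.

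Put $q=\lceil p/2\rceil$, $\nu=p+1-q$ and $F=f^{(q)}1_{(-2,2)}$. Note that $f\in H^q(J)$. By Hermite interpolation, choose $\phi$ with $\phi^{(\nu)}=F$ and with $\nu$ zeros in $J$, counted with multiplicity, that include the knots. Rolle's theorem and the interpolation remainder formula give, for $j<\nu$,
$$\|\phi^{(j)}\|_\infty\le\frac{2\cdot6^{\nu-1-j}}{(\nu-1-j)!}\|F\|_J\le C^pp^{j-\nu}\|F\|_J .$$
Take $\chi\in C_c^\infty(J)$ equal to $1$ near $[-2,2]$, with $|\chi^{(j)}|\le(Cp)^j$ for $j\le p+1$. Such an Ehrenpreis cutoff is obtained by $p+1$ mollifications at scale $c/p$.

Since $\chi\phi$ vanishes at the knots, $\int f^{(q)}(\chi\phi)^{(\nu)}=0$. The function $w=(\chi\phi)^{(\nu)}-F$ is smooth and compactly supported in $J\setminus[-2,2]$, where $\phi^{(\nu)}=0$. Integration by parts and Leibniz's rule give
$$\|F\|_J^2=\Big|\int fw^{(q)}\Big|\le (Cp)^q\|f\|_J\|F\|_J .$$
Lemma 6 on $(-2,2)$, with $\delta=c/p$ and $g=0$, proves the claim.

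For (3), recall that the Legendre polynomials satisfy $|P_n^{(i)}(\pm1)|\le(n(n+1)/2)^i/i!$. Integrating by parts $j\ge1$ times gives
$$\int_{-1}^1(P_n^{(j)})^2\le2\sum_{l<j}\frac{(n(n+1)/2)^{2j-1}}{(j-1-l)!\,(j+l)!}=\frac{(n(n+1))^{2j-1}}{(2j-1)!}.$$
Multiply by $n+\frac12$ and sum over $n\le p$. This bounds the Hilbert–Schmidt norm of $d^j/dx^j$ on polynomials of degree $p$ by $(Cp^2/j)^j$. Applying this to $f'$ on both halves of $I_a^*$ yields
$$\|f^{(k_a)}\|_{I_a^*}\le(C/\rho_a)^{k_a-1}\|f'\|_{I_a^*}.$$
Now use Lemma 6 with $q=k_a$ and $\delta=c\rho_a$. This is allowed because $k_a\rho_a\le L$. ∎

## 3. An operator that preserves splines

For $a\in\Sigma$, define $A=A_a$ on $L^2(I)$ by
$$Af(x)=\frac{|x-a|}{p+1}f(x)+\begin{cases}\int_x^1f,&x>a,\\[2pt] \int_0^xf,&x<a.\end{cases}$$
Direct calculation gives
$$(Af)'=\pm\frac{(x-a)f'-pf}{p+1}\quad\text{for }\pm(x-a)>0, \tag{4}$$
$$2\langle Af,f\rangle\ge\Big(\int_0^af\Big)^2+\Big(\int_a^1f\Big)^2. \tag{5}$$
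For $x>a$ and $a<t\le1$,
$$A(t-x)_+^j=\frac{t-a}{p+1}(t-x)_+^j+\Big(\frac1{j+1}-\frac1{p+1}\Big)(t-x)_+^{j+1}.$$
The last coefficient vanishes for $j=p$, and the side $x<a$ is symmetric. Thus $AS_a\subset S_a$, and $A$ is triangular in the truncated power basis. Its eigenvalues on $S_a$ are $|t-a|/(p+1)$, where $t\neq a$ runs over the knots and each endpoint counts $p+1$ times.

Since $A$ is accretive by (5), von Neumann's inequality gives
$$\|\Phi(A)f\|\le\sup_{\operatorname{Re}z>0}|\Phi(z)|\;\|f\|. \tag{6}$$
We use (6) on $S_a$ for bounded holomorphic $\Phi$, and on $L^2$ for bounded rational $\Phi$.

**Upper bound in Theorem 1(b).** Let $a\in\Sigma$ with $a<1$. Define $A$ in the same way on $J=(a,a+2r)$, and let $T=A^{-1}$ on $S|_J$. Then
$$\operatorname{tr}T\le(p+1)\Big(\sum_{1\le i\le\gamma L/h}\frac{\gamma^2m}{ih}+\frac{p+1}{2r}\Big)\lesssim\mu .$$
Since $T+T^*\ge0$ and $\operatorname{tr}T^2\ge0$,
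$$2\|T\|_{HS}^2\le\|T+T^*\|_{HS}^2\le(2\operatorname{tr}T)^2.$$
By (4) and (2), $\|u'\|_{(a,a+r)}\lesssim\|Tu\|_J\lesssim\mu\|u\|_J$. Left neighbourhoods are symmetric, and (2) covers the rest of $I$. ∎

Consequently, for $u\in S$,
$$\|u\|_\infty^2\le\|u\|^2+2\|u\|\|u'\|\lesssim\mu\|u\|^2. \tag{7}$$

**Lemma 8.** Put $\omega=\omega_a=1+|x-a|/((p+1)\rho)$ and $W=1+A/\rho$.

(a) For $f\in L^2$, we have $\|\omega W^{-1}f\|\le\|f\|$ and $\|W^{-1}f\|\le\|f/\omega\|$.

(b) Every $g\in H^1$ equals $Af$ for some $f$ with $\|f/\omega\|\lesssim\|g'/\omega\|+\rho^{-1}\|g/\omega\|$. If $a$ is interior, then $\int_0^af=\int_a^1f$.

*Proof.* Treat each side of $a$ separately, in coordinates in which it is $(0,\ell)$ and $a=0$. Here $\ell\ge4r$.

(a) We have $Wf=\omega f+F/\rho$ with $F=\int_x^\ell f$. The same formula holds for $W^*f$ with $F=\int_0^xf$. In both cases, integration by parts gives $2\langle\omega f,F\rangle\ge-\|F\|^2/((p+1)\rho)$. Hence $\|\omega f\|\le\|Wf\|$ and $\|\omega f\|\le\|W^*f\|$. These are the first assertion and the dual of the second.

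(b) By (4), a solution is
$$f(x)=(p+1)\Big[\Big(\frac x\ell\Big)^p\frac{g(\ell)}\ell-\int_x^\ell\Big(\frac xs\Big)^pg'(s)\frac{ds}s\Big].$$
For $s\ge x$ we have $\omega(s)/\omega(x)\le s/x$. Hardy's inequality therefore gives
$$\|f/\omega\|\lesssim\sqrt{p/\ell}\;\frac{|g(\ell)|}{\omega(\ell)}+\frac{p+1}{p-1/2}\|g'/\omega\|.$$
Use $p/\ell\lesssim1/\rho$ and the trace inequality on $(\ell-r/p,\ell)$.

Finally, $xf(x)=(p+1)(g(x)-\int_x^\ell f)$ has a limit at $0$. This limit is zero because $f\in L^2$. So the integral of $f$ over each side equals $g(a)$. ∎

## 4. Splines with prescribed end values or jumps

**Lemma 9.** (a) For $1/\mu\lesssim\tau\le1$ there is $\psi_\tau\in S$ with $\psi_\tau(0)=1$, $\psi_\tau(1)=0$ and $\|\psi_\tau\|_{1,\tau}\lesssim\sqrt\tau$.

(b) There is a constant $C_1\ge1$ with the following property. Suppose that either $a\in\mathcal E$ and $1/\mu\le\tau\le\rho$, or $a\in\Sigma_1$ and $C_1\rho_a\le\tau\le\rho$. Given $|d_j|\le\tau^{-j}$ for $0\le j<k_a$, there is $\psi\in S_a$ with jumps $[\psi^{(j)}](a)=d_j$ and $\|\psi\|_{1,\tau}\lesssim\sqrt\tau$. If $a\in\Sigma_1$, then $\psi$ is supported within distance $CL$ of $a$.

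*Proof of (a), and of (b) for $a\in\mathcal E$.* In (a), take $(1-x)^{\lfloor1/\tau\rfloor}$ if $\tau\ge1/p$. If $p=1$, take $(1-x/\zeta_i)_+$ with $\zeta_i\eqsim\tau$.

In the remaining cases we construct $\psi$ on the right of $a$, with $\psi^{(j)}(a+)=d_j$ for $j<k$, and extend it by zero. For (a), $a=0$, $k=1$ and $d_0=1$. For (b), $k=k_a$. In both cases $k\le\min(\gamma+1,p/2)$ and $\tau\le1/p$.

Translate $a$ to $0$. List the knots to its right as $t_1\le t_2\le\cdots$, counting the endpoint $p$ times. Then $t_{j+1}\le(1+\gamma)t_j$ and $t_j\le\min(1,h\lceil j/m\rceil)$. In particular, $\sum_{j\le p}1/t_j\gtrsim\mu/p$.

Consider $\lambda=\sum_{j\in\mathcal J}1/t_{kj}$, where $\mathcal J$ is a singleton or an initial segment of length at most $p/(2k)$. These numbers increase by bounded factors from $\eqsim1$ to $\gtrsim\mu/p$. We can therefore choose $\mathcal J$ with $\lambda\eqsim1/(p\tau)$. Put
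$$\pi_i(z)=\prod_{j\in\mathcal J}\Big(1-\frac z{t_{k(j-1)+i}}\Big),\qquad \lambda_i=-\pi_i'(0)\eqsim\lambda,\qquad G(z)=\prod_{i=1}^k\frac{1/\pi_i(z)-1}{\lambda_iz}.$$
Then $G(0)=1$, and $|G|\lesssim1$ on a disc $|z|\le c/\lambda$. Hence there is a polynomial $P$ of degree less than $k$, with $j$-th coefficient $O(\lambda^j)$, such that
$$\Phi(z):=P(z)G(z)=\sum_{j<k}\frac{(p-j)!}{p!}d_j(-z)^j+O(z^k).$$
Write $z=se^{i\vartheta}$ with $0<\vartheta<\pi$. Since $|1-z/t|\ge\sin\vartheta$ and at most $p/2$ knots were used,
$$|\Phi|\lesssim\frac{\min(1,1/(\lambda s))}{\sin^{p/2}\vartheta},\qquad|\Phi-\Phi(0)|\lesssim\frac{\min(1,\lambda s)}{\sin^{p/2}\vartheta}. \tag{8}$$

The transform
$$\psi\mapsto-(p+1)z^{p+1}\int_0^\infty\psi(x)(z-x)^{-p-2}dx$$
sends $(1-x/t)_+^p$ to $(1-z/t)^{-1}$. By differentiation in $t$ and partial fractions, $\Phi$ is the transform of a spline $\psi$ with knots among the $t_j$. This spline vanishes at the right endpoint. Comparing the Taylor coefficients of $(1-x/t)^p$ and $(1-z/t)^{-1}$ shows that $\psi^{(j)}(0+)=d_j$. Integration by parts gives
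$$\Phi(z)-\Phi(0)=z^{p+1}\int_0^\infty\psi'(x)(z-x)^{-p-1}dx .$$

For real $f\in L^2(\mathbb R)$ and $\nu\ge1$, Plancherel's theorem on horizontal lines gives the area integral identity
$$\int_{\operatorname{Im}z>0}\Big|\int\frac{f(x)\,dx}{(z-x)^{\nu+1}}\Big|^2(\operatorname{Im}z)^{2\nu-1}=\frac{\pi^2}{\nu4^\nu}\binom{2\nu}\nu\|f\|_{\mathbb R}^2\eqsim\nu^{-3/2}\|f\|_{\mathbb R}^2 .$$
Apply it to $\psi$ with $\nu=p+1$ and to $\psi'$ with $\nu=p$. By (8) and $\int_0^\pi\sin^{p-1}\vartheta\,d\vartheta\lesssim p^{-1/2}$,
$$\|\psi\|^2\eqsim p^{-1/2}\iint|\Phi|^2\sin^{2p+1}\vartheta\,ds\,d\vartheta\lesssim\frac1{p\lambda}\eqsim\tau,$$
$$\|\psi'\|^2\eqsim p^{3/2}\iint\frac{|\Phi-\Phi(0)|^2}{s^2}\sin^{2p-1}\vartheta\,ds\,d\vartheta\lesssim p\lambda\eqsim\frac1\tau .$$

*Proof of (b) for $a\in\Sigma_1$.* Here $m\eqsim p$, $L\eqsim h$ and $k=k_a\le p/C_1$. Translate $a$ to $0$, and define $\varphi$ on $\mathbb R$ by
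$$\hat\varphi(\xi)=1_{|\xi|>2/\tau}\sum_{j<k}d_j(i\xi)^{-j-1}.$$
This function differs from $\sum d_jx_+^j/j!$ by an entire function, so it has the required jumps. Its piecewise derivatives $\varphi'$ and $\varphi^{(k)}$ have Fourier transforms $i\xi\hat\varphi-d_0$ and $-1_{|\xi|\le2/\tau}\sum d_j(i\xi)^{k-1-j}$. Hence
$$\|\varphi\|_{1,\tau}\lesssim\sqrt\tau,\qquad|\varphi^{(k)}|\le(2/\tau)^k.$$
On each side of $0$, let $P$ be the one-sided Taylor polynomial of $\varphi$ of degree $k-1$. With $x_0=k\tau/12$, the inequality $k!\ge(k/e)^k$ gives
$$|P-\varphi|\le\Big(\frac{|x|}{2x_0}\Big)^k,\qquad\tau|P'-\varphi'|\le6\Big(\frac{|x|}{2x_0}\Big)^{k-1}. \tag{9}$$

Consider the B-splines of degree $p-\lfloor m/2\rfloor$ and smoothness $C^{p-m}$ on our mesh. Let $\chi$ be the sum of those that do not vanish identically on the two elements adjacent to $a$. Then $0\le\chi\le1$, $\chi=1$ near $a$, and $|\chi'|\le\gamma p/h\lesssim1/\tau$. The knots of these B-splines have multiplicity $\lceil m/2\rceil\eqsim p$. So $\chi$ is supported in $|x|\le\ell$ for some $\ell$ with $x_0\le L\le\ell\lesssim L$.

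Let $N=\lceil\sqrt{4\ell/x_0}\rceil$. Define a polynomial $\sigma$ of degree $N-1$ by
$$\sigma(\ell\sin^2\vartheta)=\Big(\frac{\sin N\vartheta}{N\sin\vartheta}\Big)^2.$$
On $[0,\ell]$ we have $0\le\sigma\le\min(1,x_0/(4x))$. Markov's inequality gives $|\sigma'|\lesssim1/x_0$ there. By (1), the window $Y(x)=\beta_{k+1}(\sigma(|x|))$ satisfies $Y=1+O(|x|^{k+2})$ and
$$|Y|+\tau|Y'|\lesssim\min(1,x_0/|x|)^{k+1}\qquad(|x|\le\ell).$$

Set $\psi=\chi YP$. The degree of $YP$ is at most
$$k+5k\sqrt{4\ell/x_0}\lesssim p/\sqrt{C_1},$$
and this is at most $m/2$ if $C_1$ is large. Thus $\psi\in S_a$, and $\psi$ has the required jumps. By (9),
$$|Y(P-\varphi)|+\tau|(Y(P-\varphi))'|\lesssim2^{-k}\min(1,x_0/|x|).$$
Therefore $\|\psi\|_{1,\tau}\lesssim\|\varphi\|_{1,\tau}+2^{-k}\sqrt{x_0}\lesssim\sqrt\tau$. ∎

**Lower bound in Theorem 1(b).** For $\psi=\psi_{1/\mu}$ we have $1\le2\|\psi\|\|\psi'\|$ and $\|\psi\|^2\lesssim1/\mu$. Hence $\|\psi'\|\gtrsim\mu\|\psi\|$. ∎

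## 5. Smoothing inside the spline space

The next proposition is the main step. It says that the discrete and continuous $K$-functionals are uniformly equivalent.

**Proposition 10.** Let $u\in S$, $g\in H^1$ and $\tau>0$. Put $K=\|u-g\|+\tau\|g'\|$. There is $v\in S$ with
$$\|u-v\|+\tau\|v'\|\lesssim K.$$
If $u\in S^0$ and $g\in H^1_0$, one can take $v\in S^0$.

*Proof.* Let $c_0\le1$ be a small constant, fixed in Step 2, and put $\tau_0=4\gamma C_1/\mu$.

If $\tau\ge c_0\rho$, take $v=Rg$. If $\tau<\tau_0$, the result at $\tau_0$ and Theorem 1(b) give $\|u'\|\lesssim\tau_0^{-1}\|u-g\|+\|g'\|$, so $v=u$ works. It remains to treat $\tau_0\le\tau\le c_0\rho$. After subtracting $Rg$ from both $u$ and $g$, we may assume
$$\|u-g\|+\tau\|g'\|+(\tau/\rho)\|g\|\lesssim K. \tag{10}$$

We will smooth $u$ near the points of
$$\mathcal C=\Sigma\setminus\{a\in\Sigma_1:\tau<C_1\rho_a\}.$$
Every omitted point has $k_a\ge2$, because for $a\in\Sigma_1$ with $k_a=1$ we have $\rho_a\le4\gamma/\mu$.

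**Step 1: localization.** For $a\in\mathcal C$, write $g=A_af_a$ as in Lemma 8(b). Put
$$K_a=\|(u-g)/\omega_a\|+\tau\|f_a/\omega_a\|+(\tau/\rho)\|u/\omega_a\|,\qquad y_a=(1+A_a/\tau)^{-1}u\in S_a .$$
Separation gives $\sum_a\omega_a^{-2}\lesssim1$ pointwise. By Lemma 8(b) and (10), $\sum_aK_a^2\lesssim K^2$. The resolvent identity reads
$$y_a=\frac\tau\rho W^{-1}u+\Big(1-\frac\tau\rho\Big)(1+A_a/\tau)^{-1}W^{-1}(u-g+A_af_a).$$
Since $|z/(1+z/\tau)|\le\tau$ for $\operatorname{Re}z>0$, Lemma 8(a) and (6) give $\|y_a\|\le K_a$.

**Step 2: the smoothing.** Fix a real odd Schwartz function $\theta$ with $\int_0^\infty\theta=1$ and with $\hat\theta$ supported in $\{\frac12\le|\xi|\le1\}$. Then $\int_0^\infty s\theta(s)\,ds=0$. For $\operatorname{Re}z>0$ put
$$n(z)=1-\int_0^\infty\theta(s)e^{-s\tau/z}ds,\qquad n(0)=1.$$
Taylor's formula and integration by parts give
$$|n(z)|\lesssim(1+|z|/\tau)^{-2},\qquad|1-n(z)|\lesssim\min(1,|z|/\tau). \tag{11}$$
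In particular, $n_1=(1+z/\tau)n$ and $n_2=(1+z/\rho)n_1$ are uniformly bounded.

Let $\alpha_{ab}=|a-b|/(p+1)$. By separation, $\sum_{a\ne b}|n(\alpha_{ab})|\lesssim(\tau/\rho)^2$. Choose $c_0$ so that this sum is at most $\frac12$. Then there are numbers $|c_a|\le2$ with
$$\sum_{a\in\mathcal C}c_an(\alpha_{ab})=1\qquad\text{for all }b\in\mathcal C. \tag{12}$$
Define
$$w=u-\sum_{a\in\mathcal C}c_a\,n(A_a)u\in S_\Sigma .$$
Lemma 8(a) gives $\|\omega_an(A_a)u\|\le\|n_2(A_a)y_a\|\lesssim K_a$. The pointwise Cauchy–Schwarz inequality then yields $\|u-w\|\lesssim K$.

**Step 3: the derivative of $w$.** Fix $b\in\mathcal C$. For each $a\in\mathcal C$, write $\alpha=\alpha_{ab}$ and $\Delta\Phi(z)=(\Phi(z)-\Phi(\alpha))/(z-\alpha)$. By (12),
$$w=-\sum_ac_a(A_a-\alpha_{ab})f_{ab},\qquad f_{ab}=(\Delta n)(A_a)u\in S_a .$$
On $I_b$, the derivative of $(A_a-\alpha_{ab})f$ is $\pm((x-b)f'-pf)/(p+1)$. So (2) gives
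$$\|w'\|_{I_b}\lesssim\sum_a\|f_{ab}\|_{I_b^*}.$$

For $a=b$, (11) gives $|(1+z/\tau)\Delta n|\lesssim1/\tau$. Hence $\|f_{bb}\|\lesssim K_b/\tau$.

For $a\ne b$, use the identity
$$(1+z/\tau)\Delta n=\frac{\Delta n_2-n_1(\alpha)/\rho}{1+z/\rho}-\frac{n(\alpha)}\tau .$$
The numerator $\Delta n_2-n_1(\alpha)/\rho$ is $O(1/\alpha)$ in the half-plane, by (11) and the maximum principle. The last term is $O(\rho/\alpha^2)$. On $I_b^*$ we have $\omega_a\ge\alpha/(2\rho)$. Applying both sides to $y_a$ and using Lemma 8(a), we get
$$\|f_{ab}\|_{I_b^*}\lesssim\frac\rho{\alpha^2}K_a\lesssim\frac1\tau\Big(\frac L{|a-b|}\Big)^2K_a .$$
Schur's test now gives $\sum_{b\in\mathcal C}\|w'\|_{I_b}^2\lesssim K^2/\tau^2$.

Outside $\bigcup_{b\in\Sigma}I_b$, (2) and (10) bound the norm of $w'$ by $C\|w\|/\rho\lesssim K/\tau$.

At each $b\in\Sigma\setminus\mathcal C$, the function $w$ is still $C^{k_b-1}$, and $\rho_b^{-1}\lesssim\tau^{-1}$. So (3) applies, with $\|w-g\|\lesssim K$. Combining the three regions gives $\|w'\|\le CK/\tau+\frac12\|w'\|$. Thus $\tau\|w'\|\lesssim K$.

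**Step 4: the jumps of $w$.** Fix an interior point $a\in\mathcal C$, and let $A=A_a$ and $T=A^{-1}$ on $S_a$. For $f\in S_a$, define a function on $\mathbb R\setminus\{0\}$ by
$$U_f(\pm s)=(e^{-sT}f)(a\pm),\qquad s>0 .$$
It decays exponentially, together with its derivatives. By (5),
$$\frac d{ds}\|e^{-sT}f\|^2\le-U_f(s)^2-U_f(-s)^2,$$
so $\|U_f\|_{\mathbb R}\le\|f\|$.

Differentiating (4) gives $(Af)^{(j)}(a\pm)=\mp(1-\frac j{p+1})f^{(j-1)}(a\pm)$ for $j\ge1$. By induction, for $j\le p$,
$$f^{(j)}(a\pm)=\varkappa_jU_f^{(j)}(0\pm),\qquad\varkappa_j=\prod_{i=1}^j\Big(1-\frac i{p+1}\Big)\in(0,1].$$
In particular, $U_u$ is $C^{k_a-1}$ at $0$.

Put $\theta_\tau=\tau^{-1}\theta(\cdot/\tau)$. Then $u-n(A)u=\int_0^\infty\theta_\tau(s)e^{-sT}u\,ds$. Only the term with index $a$ in the definition of $w$ has jumps of order less than $k_a$ at $a$. Since $\theta$ is odd, for $j<k_a$ we obtain
$$[w^{(j)}](a)=c_a\varkappa_j\int_{\mathbb R}\theta_\tau U_u^{(j)}=(-1)^jc_a\varkappa_j\int_{\mathbb R}\theta_\tau^{(j)}U_u . \tag{13}$$

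Write $U_u=U_{y_a}+Z/\tau$ with $Z=U_{Ay_a}$. Away from $0$ we have $|Z'|=|U_{y_a}|$. The jump of $Z$ at $0$ is $[Z]=\langle y_a,\varepsilon\rangle$, where $\varepsilon=\operatorname{sign}(x-a)$. To bound it, note that
$$\eta=\varepsilon\Big(1+\frac{|x-a|}{(p+1)\tau}\Big)^{-p-2}$$
satisfies $(1+A^*/\tau)\eta=\varepsilon$ and $\|\omega_a\eta\|^2\le2\tau$. Also $\langle f_a,\varepsilon\rangle=0$ by Lemma 8(b). Therefore
$$|[Z]|=|\langle u,\eta\rangle|=|\langle u-g-\tau f_a,\eta\rangle|\lesssim\sqrt\tau\,K_a .$$

By the support condition on $\hat\theta$, the $L^2$ and $L^\infty$ norms of $\theta^{(j)}$ are bounded uniformly in $j\ge-1$. Here $\theta^{(-1)}$ is the Schwartz antiderivative. Integrating the $Z$-term in (13) by parts once gives
$$|[w^{(j)}](a)|\lesssim\tau^{-j-1/2}K_a\qquad(j<k_a),$$
with a constant independent of $j$.

**Step 5: correction.** By Lemma 9(b), these jumps are those of some $\psi_a\in S_a$ with $\|\psi_a\|_{1,\tau}\lesssim K_a$. The supports have bounded overlap, since $\Sigma$ is separated and $|\mathcal E|\le\gamma$. Hence $v=w-\sum_a\psi_a$ belongs to $S$ and satisfies the required estimate.

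In the Dirichlet case, $|v(0)|+|v(1)|\lesssim\tau^{-1/2}\|v-g\|_{1,\tau}\lesssim\tau^{-1/2}K$. Subtract $v(0)\psi_\tau(x)+v(1)\psi_\tau(1-x)$ from $v$. ∎

## 6. The projection and the lifting

We use the operator-valued Toeplitz corona theorem [14, Ch. 8]:

> Let $G$ be a bounded holomorphic function on the unit disc whose values are operators between two Hilbert spaces. If the kernel $(G(z)G(w)^*-C^{-2})/(1-z\bar w)$ is positive semidefinite, then $G$ has a holomorphic right inverse bounded by $C$.

Related connections between Hilbert couples and function theory appear in the work of McCarthy [15] and Ameur [16].

**Proof of Theorem 1(a).** Complexify all spaces. Let $D\ge1$ on $L^2$ and $B\ge1$ on $S$ be the self-adjoint operators of the form $\|\cdot\|_{H^1}^2$. Let $\iota:S\to L^2$ be the inclusion. For $t>0$,
$$\inf_g\big(\|u-g\|^2+t\|g\|_{H^1}^2\big)=\langle tD(1+tD)^{-1}u,u\rangle,$$
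and the same formula holds in $S$ with $B$. Apply Proposition 10 with $\tau=\sqrt t$ if $t\le1$, and take $v=0$ if $t>1$. This gives a uniform constant $C$ with
$$M(t):=\iota^*tD(1+tD)^{-1}\iota-C^{-2}\,tB(1+tB)^{-1}\ge0\qquad(t>0).$$

On the strip $0<\operatorname{Re}z<\frac12$, the function $\Gamma(z)=D^z\iota B^{-z}$ is bounded and holomorphic. Put $G(z)=\Gamma(\bar z)^*$. For $\lambda>0$ and $0<\operatorname{Re}s<1$,
$$\frac{\pi\lambda^s}{\sin\pi s}=\int_0^\infty\frac{t\lambda}{1+t\lambda}\,t^{-s}\frac{dt}t .$$
Hence
$$\frac{\pi\,(G(z)G(w)^*-C^{-2})}{\sin\pi(z+\bar w)}=\int_0^\infty(tB)^{-z}M(t)(tB)^{-\bar w}\frac{dt}t,$$
which is a positive semidefinite kernel.

The map $\tan\pi z$ takes the strip onto the right half-plane, and
$$\tan\pi z+\tan\pi\bar w=\frac{\sin\pi(z+\bar w)}{\cos\pi z\,\cos\pi\bar w}.$$
So this positivity is the hypothesis of the corona theorem, transferred to the strip. After taking adjoints, we obtain a holomorphic $Y$ with $Y\Gamma=1$ and $\|Y\|\le C$.

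The set of all such $Y$ is convex. By Montel's theorem it is compact for pointwise weak operator convergence. It is preserved by the commuting continuous affine maps
$$Y\mapsto B^{-is}Y(\cdot+is)D^{is},\qquad s\in\mathbb R.$$
The Markov–Kakutani theorem gives a common fixed point $Y$.

For $f\in H^1$, the holomorphic function $B^{-z}Y(z)D^zf$ is then invariant under imaginary translations. It is therefore a constant, which we call $\Pi f$. We have $\Pi\iota=1$ and $\|B^s\Pi f\|\le C\|D^sf\|$ for $0<s<\frac12$. Let $s\to0$ and $s\to\frac12$, extend to $L^2$ by density, and take real parts.

The same argument with $H^1_0$ and $S^0$ gives $\Pi^0$. ∎

**Proof of Theorem 2.** We lift one pair of opposite faces at a time by separation of variables, as in [8]. Subtract the mean of $U$, so that $\|U\|_{H^1}\lesssim|U|_{H^1}$.

Suppose that $U$ vanishes on the faces $x_j\in\{0,1\}$ for all $j<i$. Apply $\Pi^0$ in the variables $j<i$ and $\Pi$ in the variables $j>i$. The result $\tilde U$ satisfies $\|\tilde U\|_{H^1}\lesssim\|U\|_{H^1}$. It has the same traces as $U$ on $x_i\in\{0,1\}$, because those traces lie in the range of the tensor projection.

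Expand $\tilde U=\sum_\nu U_\nu(x_i)e_\nu$, where $(e_\nu)$ is an $L^2$-orthonormal and $H^1$-orthogonal basis of that range. By Theorem 1(b), the numbers $\lambda_\nu=\|e_\nu\|_{H^1}$ lie in $[1,C\mu]$. Put
$$u_i=\sum_\nu\big(U_\nu(0)\psi_{1/\lambda_\nu}(x_i)+U_\nu(1)\tilde\psi_{1/\lambda_\nu}(x_i)\big)e_\nu\in V,$$
where $\tilde\psi_\tau\in S_i$ is the counterpart of $\psi_\tau$ at the right endpoint. Lemma 9(a) and the one-dimensional trace inequality give
$$\|u_i\|_{H^1}^2\lesssim\sum_\nu\lambda_\nu\big(U_\nu(0)^2+U_\nu(1)^2\big)\lesssim\sum_\nu\big(\|U_\nu'\|^2+\lambda_\nu^2\|U_\nu\|^2\big)=\|\tilde U\|_{H^1}^2 .$$
The function $U-u_i$ vanishes on the faces with $j\le i$. Replace $U$ by it and continue. After $d$ steps, $u=\sum_iu_i$ is the required lifting. ∎

Here and in Step 5 of Section 5, the layer at the right endpoint is obtained by applying Lemma 9(a) to the reflected mesh.

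## 7. The condition number

### 7.1 Setting

Consider the Dirichlet problem for $-\Delta$ on a Lipschitz domain $\Omega\subset\mathbb R^d$, with $d\in\{2,3\}$. As in [3, 6], we assume the following.

* The patches are $\Omega_k=G_k(Q)$, where $G_k$ is bi-Lipschitz with $|\nabla G_k|\le\gamma H_k$ and $|(\nabla G_k)^{-1}|\le\gamma/H_k$.
* Two patches that meet do so in a common vertex, edge or face. There the parametrizations agree up to a symmetry of $Q$, and the spline spaces match.
* At most $\gamma$ patches meet at any point.

The factors on patch $k$ have type $(p,h_k,m)$. Relatively open vertices, edges and faces are called *entities*, and each lies in $\Omega$ or in $\partial\Omega$. Entities of codimension one are *facets*. Patches sharing an entity in $\Omega$ are linked by a bounded chain of common facets, so their values of $H_k$, $h_k$ and $\mu$ are comparable.

Let $w=(w_k)$ be a family of patchwise spline traces vanishing on $\partial\Omega$. Let $|w|_*^2$ be the total energy of their discrete harmonic extensions. Let $E$ replace each basis coefficient by its arithmetic mean over the patches sharing it.

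The primal constraints define a space $\widetilde W$ of such families that contains the continuous ones. We require that, across each interface facet, the constraints force the two traces to have equal averages on that facet or on one of its entities of codimension two. This includes vertex values or edge averages for $d=2$, and edge or face averages for $d=3$.

We use the algebraic theory of Mandel, Dohrmann and Tezaur [17]. With multiplicity scaling and fully redundant multipliers, the nonzero eigenvalues of the preconditioned IETI-DP operator are at least $1$. They are the stationary values of
$$\frac{|w-Ew|_*^2}{\min\{|w'|_*^2:\ w'-w\text{ continuous}\}},\qquad w\in\widetilde W . \tag{14}$$
BDDC has the same eigenvalues apart from $0$ and $1$. It therefore suffices to bound $|w-Ew|_*^2/|w|_*^2$.

### 7.2 Proof of Theorem 3

Let $b_0,b_1$ be the first and last univariate basis functions. They satisfy $\|b_i\|_{1,\sigma}\lesssim\sqrt\sigma$, and hence $\|b_i\|_\infty\lesssim1$. For B-splines, $\sigma=h/p$. For the basis in part (c), $\sigma=1/\mu$, by Lemma 9(a) and Theorem 1(b).

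For $u\in V$, let $u_X$ be the part of its basis expansion belonging to the entity $X$. Let $\ell$ range over the axis-parallel unit segments in $\bar Q$. Define
$$N(u)^2=\|u\|_\infty^2,\qquad\mathcal N(u)=\|u\|_{H^1}^2+\Lambda N(u)^2\qquad(d=2),$$
$$N(u)^2=\sup_\ell\|u\|_\ell^2+\sigma\|u\|_\infty^2,\qquad\mathcal N(u)=\|u\|_{H^1}^2+\Lambda N(u)^2+\sigma^2\sup_\ell\|\partial_\ell u\|_\ell^2\qquad(d=3).$$
Put $\Theta=\Lambda^2$ for $d=2$, and $\Theta=\Lambda^2+\max_k(\sigma_k\mu_k)^2$ for $d=3$.

**Step 1: discrete Sobolev inequalities.** Use the tensor basis of univariate discrete eigenfunctions of the $H^1$ form, normalized in $L^2$. Write $u=\sum_ju_j$, where $u_j$ collects the terms whose largest univariate $H^1$ norm lies in $[2^j,2^{j+1})$. Then $2^j\lesssim\mu$, there are $O(\Lambda)$ blocks, and $\sum_j4^j\|u_j\|_Q^2\lesssim\|u\|_{H^1}^2$.

By the first inequality in (7), fixing one variable in $u_j$ costs a factor $C2^{j/2}$. Summing over $j$ by Cauchy–Schwarz, for $\|u\|_{H^1}=1$ we obtain
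$$\|u\|_\infty^2\lesssim\Lambda\quad(d=2),\qquad\|u\|_\ell^2\lesssim\Lambda,\quad\|u\|_\infty^2\lesssim\mu,\quad\|\partial_\ell u\|_\ell^2\lesssim\mu^2\quad(d=3). \tag{15}$$
Thus $\mathcal N(u)\lesssim\Theta\|u\|_{H^1}^2$. Also $\mathcal N(1)\lesssim\Lambda$.

**Step 2: one entity.** We claim that, on any patch containing $X$, the trace with the coefficients of $u_X$ has a spline extension of parametric energy $\lesssim\mathcal N(u)$.

For a vertex, $u_X$ is $u(X)$ times a product of end functions. For an edge in three dimensions, $u_X$ is $u|_X$ times two end functions, minus two vertex terms. Hence, in codimension at least two,
$$\|u_X\|_{H^1}^2\lesssim\mathcal N(u),\qquad N(u_X)\lesssim N(u). \tag{16}$$
The same bounds hold with the end functions of a neighbouring patch.

For a facet $X$ we use the classical cutoff argument (cf. [18]). Let $\tilde u=u-\sum_Yu_Y$, where $Y$ runs over the entities of codimension at least two. Then $\tilde u$ vanishes on all these entities and equals $u_X$ on $X$. Put
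$$\vartheta(x)=\frac{\operatorname{dist}(x,\partial Q\setminus X)}{\operatorname{dist}(x,\partial Q\setminus X)+\operatorname{dist}(x,X)} .$$
The function $\vartheta\tilde u$ has the trace of $u_X$. Moreover, $|\nabla\vartheta|\lesssim\max_Y\operatorname{dist}(x,Y)^{-1}$, the maximum being over entities of codimension two.

Consider $Y=\{x_1=x_2=0\}$, and let $s=\operatorname{dist}(x,Y)$. Let $F(x_1,x_2)$ be the $L^2$ norm of $\tilde u$ in $x_3$, or $|\tilde u|$ if $d=2$. By (16), $F\lesssim N(u)$. Integrating from $Y$ along $x_2$ and then along $x_1$, and using (7) in the fixed variable each time, gives $F^2\lesssim s\mu|\tilde u|_{H^1}^2$. Use the first bound for $s>1/\mu$ and the second for $s\le1/\mu$:
$$\int_Q\tilde u^2/s^2\lesssim\Lambda N(u)^2+|\tilde u|_{H^1}^2\lesssim\mathcal N(u).$$
So $|\vartheta\tilde u|_{H^1}^2\lesssim\mathcal N(u)$. Theorem 2, applied on either patch adjacent to $X$, proves the claim.

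**Step 3: assembly.** Let $w\in\widetilde W$. Let $u_k$ be the pulled-back discrete harmonic extension of $w_k$, and let $c_k$ be its mean over $Q$. If patches $k$ and $l$ share a facet, then the primal constraint, the trace and Poincaré inequalities, and (15) give
$$|c_k-c_l|^2\lesssim\Lambda\big(|u_k|_{H^1}^2+|u_l|_{H^1}^2\big).$$
Chains of facets extend this to patches sharing an entity in $\Omega$, with the sum over the chain on the right.

On patch $k$, the function $w-Ew$ is a sum, with weights at most $1$, of boundedly many terms
$$(u_k-c_k)_X-(u_l-c_l)_X+(c_k-c_l)\,1_X .$$
Here $X\subset\Omega$ is shared with patch $l$, and $1_X$ is the $X$-part of the constant function $1$. By Steps 1 and 2, each term has parametric energy at most $C\Theta\sum_{l'}|u_{l'}|_{H^1}^2$, summed over the patches sharing $X$. Multiply by $H_k^{d-2}$ and sum over $k$. This gives $|w-Ew|_*^2\lesssim\Theta|w|_*^2$.

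For B-splines, $\sigma\mu\le ph+m\log(ep/m)$. For the modified basis, $\sigma\mu=1$. This proves (a), (b) and (c).

**The dG case.** For Algorithms A and C, the proof of [4, Theorem 4.1] gives $\kappa\lesssim p\Lambda^2+\Lambda$. The factor $p$ enters once, through the estimate $|\mathcal H_hw|_{H^1}^2\lesssim p|w|_{H^{1/2}}^2$ of [3, Theorem 4.2]. Using Theorem 2 at that step gives $\kappa\lesssim\Lambda^2$. ∎

## 8. Proof of Proposition 4

**(a)** Take $3\times3$ unit squares with vertex constraints and the space $S\otimes S$ on each. Let $J=\lceil\log_2\mu\rceil\eqsim\Lambda$. We may assume that $J$ is large.

Define $\phi_j$ on the boundary of the central patch as $\psi_{2^{-j}}+\tilde\psi_{2^{-j}}$ on every edge. It equals $1$ at the vertices. Let $w=1-J^{-1}\sum_{j=1}^J\phi_j$ on that patch and $w=0$ on all others. Then $w\in\widetilde W$. For $i\le j$,
$$|\langle\phi_i,\phi_j\rangle_{H^{1/2}}|\lesssim\|\phi_i\|_{H^1}\|\phi_j\|_{L^2}\lesssim2^{-(j-i)/2},$$
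where $H^{1/2}$ carries its Fourier inner product on the closed curve. Theorem 2 therefore gives $|w|_*^2\lesssim1/J$.

On an adjacent patch, $w-Ew$ equals $-w/2$ on the common edge and vanishes on the other edges. The $H^{1/2}_{00}$ trace inequality gives $|w-Ew|_*^2\gtrsim\int_0^1w^2\,dx/x$.

On $(2^{-i},2^{1-i})$, the root mean square of $\phi_j$ is $\lesssim\min(1,2^{(i-j)/2})$. So that of $1-w$ is $\lesssim i/J$, which is at most $\frac12$ for $i\le cJ$. The integral is therefore $\gtrsim J$, and the largest eigenvalue is $\gtrsim J^2$.

For a jump $x(1-x)$ across a single edge, the numerator of (14) is $\lesssim1$. The denominator is $\gtrsim1$ by the trace theorem. So the smallest nonzero eigenvalue is $\lesssim1$, and $\kappa\gtrsim\Lambda^2$.

**(b)** Take two adjacent unit squares with uniform meshes and $h=1/p$. Use $C^{p-1}$ splines in the direction normal to the interface on the second patch, and $C^0$ splines in all other directions. The corresponding values of $\mu$ are $\mu_2\eqsim p^2\log p$ and $\mu_1\eqsim p^3$.

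The tangential discrete Dirichlet eigenfunctions diagonalize both Schur complements. Their frequencies $\lambda$ range from $\eqsim1$ to $\eqsim p^3$. The top order is attained by placing polynomial layers from Lemma 9(a), of width $h/p^2$, on both sides of an interior breakpoint.

The eigenvalues of the Schur complements are
$$s_i(\lambda)=\min\{\|f'\|^2+\lambda^2\|f\|^2:\ f(0)=1,\ f(1)=0\},$$
where the minimum is over the normal spline space of patch $i$. The preconditioned operator has eigenvalues $\frac14(2+s_1/s_2+s_2/s_1)$.

At the lowest frequency this is $\eqsim1$. At the highest frequency, Lemma 9(a) gives $s_1\lesssim\lambda$, while (7) gives $s_2\gtrsim\lambda^2/\mu_2$. Hence $\kappa\gtrsim p^3/\mu_2\eqsim p/\log p$. ∎
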